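\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Ome{\Omega}
\def\lam{\lambda}
\def\nab{\nabla}
\def\eps{\varepsilon}
\def\p{\partial}
\def\Div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\def\R{\mathbf{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bg{\mathbf{g}}
\def\be{\mathbf{e}}
\def\bn{\mathbf{n}}
\def\bt{\mathbf{t}}
\def\bc{\mathbf{c}}
\def\bbf{\mathbf{f}}
\def\tD{\widetilde{D}}
\def\res{\mathbin{\llcorner}}

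\begin{document}
\title{On the $1$-harmonic map heat flow into spheres with $BV$ data\\
and its geodesic jump condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gradient flow of the total variation of sphere-valued maps, with or
without a fidelity term, is studied in all dimensions. For $BV$ data in an
open hemisphere, global solutions are constructed which satisfy the geodesic
jump condition of Giacomelli, Maz\'on and Moll. In dimensions greater than
one this was known for data in a hyperoctant. For arbitrary $BV$ data on the
whole sphere, global solutions are constructed which satisfy the absolutely
continuous and Cantor parts of the equation exactly. Their jumps obey the
geodesic condition up to a scalar defect, which enters the energy inequality
and can be kept below any positive tolerance. The proofs use one-dimensional
varifolds in the target sphere. They also identify the limits of the
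regularized flow and of the finite element method of Barrett, Feng and Prohl.
An example shows that the open hemisphere is the largest spherical cap on
which these limits always satisfy the geodesic jump condition.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $\Ome\subset\R^m$, $m\ge1$, be a bounded Lipschitz domain, and write
$S=S^{n-1}\subset\R^n$, $n\ge 2$, for the unit sphere. Throughout the paper
$T>0$ and $\lam\ge0$ are arbitrary, and $\bg:\Ome\to\R^n$ is measurable with
$|\bg|\le1$. The energy
\begin{equation}\label{energy}
\int_\Ome|\nab\bu|\,dx+\frac\lam2\int_\Ome|\bu-\bg|^2\,dx,
\qquad \bu:\Ome\to S,
\end{equation}
is a model for denoising the chromaticity $\bg$ of a color image \cite{TSC}.
Its formal $L^2$ gradient flow is the {\em $1$-harmonic map heat flow}
\begin{alignat}{2}
\bu_t-\Div\cB-\lam P_\bu\bg&=|\nab\bu|\,\bu,\quad |\bu|=1
&&\qquad\mbox{in }\Ome_T:=\Ome\times(0,T),\label{flow}\\
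\cB\bn&=0&&\qquad\mbox{on }\p\Ome\times(0,T),\label{bc}\\
\bu(0)&=\bu_0&&\qquad\mbox{in }\Ome,\label{ic}
\end{alignat}
where $\cB=\nab\bu/|\nab\bu|$ and $P_yb:=b-(b\cdot y)y$. The energy controls
$\bu(t)$ only in $BV$. The right-hand side of \eqref{flow} is then the product
of a measure and a function which may jump where that measure is
concentrated. The central problem is to give this product a meaning and to
recover it from approximations.

Barrett, Feng and Prohl \cite{BFP} introduced a $BV$ solution concept and
stated a global existence theorem for $\bu_0\in H^1(\Ome,S)$, together with
the convergence of a finite element method. Their concept prescribes the
absolutely continuous part of the right-hand side of \eqref{flow}, but it
does not determine the singular part in terms of $\bu$. For instance, if
$\lam=0$, every piecewise constant $BV$ map is stationary with $\cB=0$.
Moreover, Step~3 of the existence proof in \cite[\S6.2]{BFP} interchanges two
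limits and concludes that the approximate energy densities converge to
$|D\bu|$. This is false in the presence of jumps (see Remark~\ref{rem-last}).
We refer to \cite{GMM1} for an earlier discussion of \cite{BFP}.

Giacomelli, Maz\'on and Moll \cite{GMM1,GMM2} interpreted the right-hand side
of \eqref{flow} as
\begin{equation}\label{geod}
\widehat\bu\,|D\bu|,
\end{equation}
where, at a jump point, $\widehat\bu$ is the midpoint of the shortest arc
between the two traces. We call \eqref{geod}, restricted to the jump set, the
{\em geodesic jump condition}. For $\lam=0$ they proved existence when the
target is a semicircle, or a circle under a restriction on the initial jumps
\cite{GMM1}, and when it is the hyperoctant
$\{y\in S:y_1,\dots,y_n\ge0\}$ \cite{GMM2}. Planar curves as targets were
treated in \cite{DG}, and Lipschitz solutions, which are in general local in
time, in \cite{GKY,GLM1}. Recently Giacomelli, {\L}asica and Moll \cite{GLM2}
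obtained global $BV$ solutions for general targets when $m=1$. For $m\ge2$
and $n\ge3$, the hyperoctant theorem is, to our knowledge, the strongest
existence result available for \eqref{geod}; see the account in \cite{GLM2}.

This paper has three goals. The first is to replace the hyperoctant by an open
hemisphere. In Theorem~\ref{thm-main}(b) we obtain a global solution with
right-hand side \eqref{geod} for every $\bu_0\in BV(\Ome,S)$ such that
\begin{equation}\label{hemi}
\bu_0\cdot\be>0\quad\mbox{and}\quad\bg\cdot\be\ge0
\quad\mbox{a.e. in }\Ome,\qquad\mbox{for some }\be\in S.
\end{equation}
No positive distance from the equator is required.

The second goal is the whole sphere. In Theorem~\ref{thm-main}(a) we obtain,
for {\em every} $\bu_0\in BV(\Ome,S)$, a global solution whose right-hand side
equals \eqref{geod} off the jump set, Cantor part included. At a jump of angle
$\theta<\pi$ it equals $s\,\widehat\bu|D\bu|$ for a scalar $s\in[-1,1]$. The
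defect $\cD=\int(1-s)(\pi-\theta)\,d\cH^{m-1}$ appears as an extra term in the
energy inequality, and the solution can be chosen so that $\cD$ stays below
any prescribed positive number. This contains the existence statement of
\cite{BFP} for the $1$-harmonic flow. For local minimizers of the denoising
model the defect vanishes (Corollary~\ref{cor-min}). We do not prove that
$\cD\equiv0$ can be achieved for the flow with arbitrary data on the whole
sphere. That question, and uniqueness, are left open.

The third goal is to identify the limits of the regularized flow and the
finite element method of \cite{BFP}. They are always weak solutions in the
above sense, and they satisfy \eqref{geod} under \eqref{hemi}
(Theorem~\ref{thm-reg}). For these limits \eqref{hemi} is optimal: $s=-1$
occurs for suitable data in every cap of radius larger than $\pi/2$ and, if
$n\ge3$, in the closed hemisphere (Theorem~\ref{thm-sharp}).

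Let us describe the method. In \cite{GMM2} the jump part is identified by a
lower semicontinuity argument, which leads to a nonconvex minimization problem
for paths in the hyperoctant. We use more of the equation instead. Testing it
with $X(\bu)$ for {\em all} tangent fields $X$ on $S$ shows that, over each
point of $\Ome$, the approximate energy defines a one-dimensional varifold in
$S$ whose first variation is carried by the traces of $\bu$. Two explicit
fields $X$ then give the energy cost of $s<1$ and the identity $s=1$ in a
hemisphere. A third one shows that the traces stay off the equator.

Several ingredients are borrowed. For one-dimensional varifolds see
\cite{AA}, and for varifolds in the target generated by maps see \cite{Ri}.
We also use the wedge product technique \cite{C}, Anzellotti's pairing
\cite{An}, the blow-up method \cite{FM}, a truncation in the spirit of
\cite{BM}, averaged projections \cite{HL}, and minimizing movements
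\cite{AGS}.

Section~\ref{sec-2} fixes notation and approximates the initial data.
Section~\ref{sec-3} analyzes the limit problem at a fixed time. In
Section~\ref{sec-4} we define weak solutions and prove a convergence theorem
for general approximations. Existence is proved in Section~\ref{sec-5}, and
Section~\ref{sec-6} treats the approximations of \cite{BFP}.

\section{Preliminaries}\label{sec-2}

We write $\|\cdot\|$ for the norm of $L^2(\Ome)$ and $\dist$ for the geodesic
distance on $S$. Matrices carry the Euclidean inner product and norm, and
$\xi^{(j)}$ is the $j$th column of $\xi\in\R^{n\times m}$. For
$a,b\in\R^n$ we set $a\wedge b:=a\otimes b-b\otimes a$. Gradients and
Hessians of functions on $S$ are intrinsic.

Our reference for $BV$ functions is \cite{AFP}. For $\bu\in BV(\Ome,S)$,
\[
D\bu=\tD\bu+(\bu^+-\bu^-)\otimes\nu\,\cH^{m-1}\res J_\bu,
\qquad \tD\bu=\nab\bu\,dx+D^c\bu,
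\]
where $J_\bu$ is the jump set and $D^c\bu$ the Cantor part. The precise
representative $\bu^*$ is the approximate limit of $\bu$ off $J_\bu$, and
equals $\frac12(\bu^++\bu^-)$ on $J_\bu$. We put
\[
\theta:=\dist(\bu^+,\bu^-),\qquad J_\bu^\pi:=\{x\in J_\bu:\theta=\pi\},\qquad
\widehat\bu:=\bu^*/|\bu^*|\quad\mbox{on }\Ome\setminus J_\bu^\pi .
\]
By the chain rule \cite[Theorem 3.96]{AFP}, $(\bu^*)^T\tD\bu=0$, and for
$F\in C^1(S,\R^l)$
\begin{equation}\label{chain}
|D(F\circ\bu)|=|DF(\bu^*)\tD\bu|+|F(\bu^+)-F(\bu^-)|\,\cH^{m-1}\res J_\bu .
\end{equation}
The relaxed form of \eqref{energy} is (cf.\ \cite{ACL})
\begin{equation}\label{relaxed}
I(\bu):=E(\bu)+\frac\lam2\|\bu-\bg\|^2,\qquad
E(\bu):=|\tD\bu|(\Ome)+\int_{J_\bu}\theta\,d\cH^{m-1}.
\end{equation}
Note that $|D\bu|(\Ome)\le E(\bu)\le\frac\pi2|D\bu|(\Ome)$. By \eqref{chain},
$E(\bu)$ is the supremum of $\sum_i|D(F_i\circ\bu)|(U_i)$ over finite families
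of disjoint open sets $U_i\subset\Ome$ and maps $F_i\in C^1(S,\R^n)$ which are
$1$-Lipschitz for $\dist$. Indeed, the inclusion map recovers the diffuse
part, and smoothed distance functions recover the jump part. Hence $E$ and $I$
are lower semicontinuous with respect to $L^1$ convergence.

We need a recovery sequence with integrability above $1$, and we include a
proof.

\begin{lemma}\label{lem-rec}
For every $\bu\in BV(\Ome,S)$ there are $\bu_k\in W^{1,3/2}(\Ome,S)$ with
$\bu_k\to\bu$ in $L^2$ and $\limsup_k\int_\Ome|\nab\bu_k|\,dx\le E(\bu)$. If
$\bu\cdot\be\ge0$, they can be chosen with $\bu_k\cdot\be\ge0$.
\end{lemma}

\begin{proof}
Extend $\bu$ to a map in $BV(\R^m,\R^n)$ with $|\bu|\le1$ and
$|D\bu|(\p\Ome)=0$, using \cite[Proposition 3.21]{AFP} and the projection onto
the unit ball. Let $\bu_\rho:=\eta_\rho*\bu$, with $\eta$ a radial mollifier.
Fix $\kappa\in(0,\frac12)$ and set
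\[
\Pi_a(y):=\frac{y-a}{|y-a|},\qquad
N(y,\xi):=\frac1{|B_\kappa|}\int_{B_\kappa}|D\Pi_a(y)\xi|\,da,
\]
where $B_\kappa=\{a\in\R^n:|a|<\kappa\}$. We have
$|D\Pi_a(y)\xi|\le|\xi|/|y-a|$, and $|a|^{-3/2}$ is locally integrable in
$\R^n$. Hence $\Pi_a\circ\bu_\rho\in W^{1,3/2}(\Ome,S)$ for a.e.\ $a$.
Also, $N$ is continuous, is a seminorm in $\xi$, and satisfies
$N\le C_\kappa|\xi|$. With $\zeta:=dD\bu/d|D\bu|$, this gives
\[
\int_\Ome N(\bu_\rho,\nab\bu_\rho)\,dx\le\int_{\R^m}\Bigl(\int_\Ome
\eta_\rho(x-x')N(\bu_\rho(x),\zeta(x'))\,dx\Bigr)d|D\bu|(x').
\]
The inner integral is bounded. As $\rho\to0$ it tends to $0$ for
$x'\notin\overline\Ome$, and to $N(\bu^*,\zeta)\le(1-\kappa)^{-1}$ at points
of approximate continuity in $\Ome$. At a jump point,
$\bu_\rho(x'+\rho z)\to\bu^-+\psi(z\cdot\nu)(\bu^+-\bu^-)$, where $\psi$ is
the distribution function of the one-dimensional marginal of $\eta$. There the
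inner integral tends to $\int_0^1N(\bu^-+r(\bu^+-\bu^-),\zeta)\,dr$.
Multiplied by $|\bu^+-\bu^-|$, this is the mean over $a$ of the length of the
image of the segment $[\bu^-,\bu^+]$ under $\Pi_a$. For a.e.\ $a$ that image
is a shortest arc, of length
$\dist(\Pi_a\bu^+,\Pi_a\bu^-)\le\theta/(1-\kappa)$. By dominated convergence,
\[
\limsup_{\rho\to0}\int_\Ome N(\bu_\rho,\nab\bu_\rho)\,dx\le\frac{E(\bu)}{1-\kappa}.
\]
For each $\rho$ choose $a$ with $\Pi_a\circ\bu_\rho\in W^{1,3/2}$ and with
$\int_\Ome|\nab(\Pi_a\circ\bu_\rho)|\,dx$ at most its mean over $B_\kappa$.
Since $|\Pi_a\circ\bu_\rho-\bu|\le2|\bu_\rho-\bu|+2\kappa$, a diagonal
sequence has the required properties. For the last claim, compose with the
$1$-Lipschitz map
\begin{equation}\label{fold}
R(y):=y+2\max\{-y\cdot\be,0\}\,\be ,
\end{equation}
which folds $S$ onto the closed hemisphere.
\end{proof}

\section{The limit problem at a fixed time}\label{sec-3}

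\subsection{Two lemmas on varifolds in the sphere}\label{sec-3.1}

Let $\cX$ be the space of $C^1$ tangent vector fields on $S$, and let
\[
\cK:=\{(y,\xi)\in S\times\R^{n\times m}:\ |\xi|=1,\ \xi^Ty=0\}.
\]
For a finite nonnegative measure $W$ on the compact set $\cK$, we denote its
projection to $S$ by $\overline W$ and define, for $X\in\cX$,
\[
\delta W(X):=\int_\cK\Div_\xi X(y)\,dW,\qquad
\Div_\xi X(y):=\sum_{j=1}^m\xi^{(j)}\cdot DX(y)\xi^{(j)} .
\]
If the direction of $\xi^{(j)}$ is given the weight $|\xi^{(j)}|^2$, then $W$
becomes a one-dimensional varifold in $S$, and $\delta W$ is its first
variation. No theorem on varifolds will be needed. For $b\in\R^n$ and a
skew-symmetric matrix $Q$, direct calculation gives
\begin{equation}\label{fields}
\Div_\xi X_b=b\cdot y\quad\mbox{for }X_b(y):=-P_yb,
\qquad\qquad \Div_\xi(Qy)=0 .
\end{equation}

The first lemma will be applied off the jump set.

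\begin{lemma}\label{lem-point}
Let $q\in S$, and suppose that $\delta W(X)=0$ whenever $X\in\cX$ vanishes
near $q$. Then $\int q\cdot y\,dW=\overline W(\{q\})$.
\end{lemma}

\begin{proof}
Let $\chi_\rho$ be a cutoff function which equals $1$ near $q$, is supported
within distance $\rho$ of $q$, and satisfies $|\nab\chi_\rho|\le C/\rho$. Then
$\int q\cdot y\,dW=\delta W(X_q)=\delta W(\chi_\rho X_q)$. Since
$|X_q(y)|\le\dist(y,q)$, the functions $\Div_\xi(\chi_\rho X_q)$ are uniformly
bounded. As $\rho\to0$ they converge pointwise to the indicator of $\{y=q\}$.
\end{proof}

The second lemma will be applied on the jump set.

\begin{lemma}\label{lem-jump}
Let $q^\pm\in S$ with $\theta:=\dist(q^+,q^-)>0$, and let $z^\pm\perp q^\pm$
with $|z^\pm|\le1$. Suppose that
\begin{alignat}{2}
\delta W(X)&=z^+\cdot X(q^+)-z^-\cdot X(q^-)&&\qquad\forall X\in\cX,\label{J1}\\
|F(q^+)-F(q^-)|&\le\int_S|\nab F|\,d\overline W&&\qquad\forall F\in C^1(S).\label{J2}
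\end{alignat}
Then $\int y\,dW=z^--z^+$ and $\overline W(S)\ge\theta$. If $\theta<\pi$, there
is $s\in[-1,1]$ such that
\begin{itemize}
\item[{\rm(i)}] $\displaystyle\int y\,dW=s\,|q^+-q^-|\,\frac{q^++q^-}{|q^++q^-|}$;
\item[{\rm(ii)}] $\overline W(S)\ge\theta+(1-s)(\pi-\theta)$;
\item[{\rm(iii)}] $s=1$, provided that $\overline W$ is concentrated on
$\{y\cdot\be\ge0\}$ and $q^-\cdot\be>0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1: The barycenter.}
Taking $X=X_b$ in \eqref{J1} gives $\int y\,dW=z^--z^+$. Taking $X=Qy$ gives
$z^+\wedge q^+=z^-\wedge q^-$. Let $\theta<\pi$, so that $q^+$ and $q^-$ are
linearly independent. Applying both matrices to a vector $b$ orthogonal to
$q^+$ and $q^-$, we find $(z^+\cdot b)q^+=(z^-\cdot b)q^-$, and so
$z^\pm\cdot b=0$. Thus $z^\pm$ are multiples of the unit tangents $\bt^\pm$,
at $q^\pm$, of the shortest arc from $q^-$ to $q^+$. Since
$\bt^+\wedge q^+=\bt^-\wedge q^-\neq0$, the two factors agree:
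\[
z^\pm=s\,\bt^\pm,\qquad|s|\le1 .
\]
The vector $\bt^--\bt^+$ points in the direction of $q^++q^-$ and has length
$2\sin(\theta/2)=|q^+-q^-|$. This proves (i).

\medskip
{\em Step 2: An inequality for fields with a source at $q^-$.}
Let $r(y):=\dist(y,q^-)$. In \eqref{J2} take $F=\psi(r)$, where
$0\le\psi'\le1$ and $\psi'$ has compact support in $(0,\rho)$. This gives
\begin{equation}\label{density}
\overline W(\{r<\rho\})\ge\rho\qquad\mbox{for }0<\rho\le\theta ,
\end{equation}
and in particular $\overline W(S)\ge\theta$.

Let $Y$ be a $C^1$ tangent field on $S\setminus\{q^-\}$. Assume that $rY$
extends to a $C^1$ field near $q^-$ which vanishes at $q^-$ and whose
differential there is the identity of the tangent space. Assume also that,
for some $c\ge0$, we have $\Div_\xi Y\ge-c$ $W$-a.e.\ on $\{y\ne q^-\}$. We
claim that
\begin{equation}\label{source}
z^+\cdot Y(q^+)\ge1-c\,\overline W(S).
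\end{equation}
Choose $\rho<\theta$ with $\overline W(\{r=\rho\})=0$. The field
$X=\min\{r/\rho,1\}\,Y$ may be used in \eqref{J1}, as one sees by rounding the
corner of the minimum and using dominated convergence. It vanishes at $q^-$
and equals $Y$ on $\{r>\rho\}$. On $\{r<\rho\}$ it satisfies
$\Div_\xi X=(1+o(1))/\rho$, uniformly as $\rho\to0$. Hence \eqref{density}
gives $z^+\cdot Y(q^+)\ge1+o(1)-c\overline W(S)$, and \eqref{source} follows.

\medskip
{\em Step 3: Proof of} (ii).
Let $\varrho:=\pi-r$ be the distance from $-q^-$, and take
\[
Y=\Bigl(1-\frac r\pi\Bigr)\nab r=-\frac1\pi\nab\frac{\varrho^2}2 .
\]
This field is smooth on $S\setminus\{q^-\}$, and $rY=(1-r/\pi)\nab(r^2/2)$ has
the required behavior at $q^-$. The eigenvalues of the Hessian of
$\varrho^2/2$ are among $1$ and $\varrho\cot\varrho\le1$. So \eqref{source}
holds with $c=1/\pi$. Since $\nab r(q^+)=\bt^+$, it reads
$s(1-\theta/\pi)\ge1-\overline W(S)/\pi$, which is (ii).

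\medskip
{\em Step 4: Proof of} (iii).
Let $\ell(y):=y\cdot\be$ and $h:=\sin r$, and take
\[
Y=\frac{\ell\,\nab h-h\,\nab\ell}{\ell(q^-)} .
\]
The point $-q^-$ lies outside the closed hemisphere and differs from $q^+$, so
we may cut $Y$ off near it without affecting \eqref{source}. The field
$\ell(q^-)\,rY=\ell\cos r\,\nab(r^2/2)-r\sin r\,\nab\ell$ shows that $Y$ has
the required behavior at $q^-$. On the tangent spaces of $S$,
\[
\nab^2\ell=-\ell\,\mathrm{Id},\qquad
\nab^2h+h\,\mathrm{Id}=\frac{\mathrm{Id}-\nab r\otimes\nab r}{\sin r}.
\]
The products of first derivatives cancel in $\Div_\xi Y$, and therefore
\[
\Div_\xi Y=\frac{\ell}{\ell(q^-)}\,\frac{1-|\xi^T\nab r|^2}{\sin r}\ge0
\qquad\mbox{where }\ell\ge0,\ y\neq q^- .
\]
So \eqref{source} holds with $c=0$. Along a unit speed geodesic from $q^-$,
both $\ell$ and $h$ solve $f''+f=0$. Their Wronskian $\ell h'-h\ell'$ is thus
constant and equal to $\ell(q^-)$. Hence $\bt^+\cdot Y(q^+)=1$, and
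\eqref{source} says that $s\ge1$.
\end{proof}

\subsection{Identification of the right-hand side}\label{sec-3.2}

The following definition collects the conditions to be imposed at almost
every time. In the flow, $\bbf$ will be $\bu_t-\lam\bg$.

\begin{definition}\label{def-bal}
Let $\bu\in BV(\Ome,S)$, $\bbf\in L^2(\Ome,\R^n)$ and
$\cB\in L^\infty(\Ome,\R^{n\times m})$. The triple $(\bu,\cB,\bbf)$ is
{\em balanced} if
\begin{itemize}
\item[(i)] $|\cB|\le1$, $\cB^T\bu=0$ and $\cB\cdot\nab\bu=|\nab\bu|$ a.e.\ in $\Ome$;
\item[(ii)] there is an $\R^n$-valued measure $\mu$ on $\Ome$, with
$|\mu|\le|D\bu|$, such that for all $\varphi\in C^1(\overline\Ome)$
\begin{align}
\int_\Ome(\cB\nab\varphi+\varphi P_\bu\bbf)\,dx&=\int_\Ome\varphi\,d\mu,\label{eq}\\
\int_\Ome(\cB\nab\varphi+\varphi\bbf)\wedge\bu\,dx&=0;\label{wedge}
\end{align}
\item[(iii)] $|D\bu|$-a.e.,
\[
\frac{d\mu}{d|D\bu|}=\begin{cases}
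\widehat\bu&\mbox{on }\Ome\setminus J_\bu,\\
s\,\widehat\bu\ \mbox{ with }s=s(x)\in[-1,1]&\mbox{on }J_\bu\setminus J_\bu^\pi,\\
\mbox{a vector orthogonal to }\bu^\pm&\mbox{on }J_\bu^\pi .
\end{cases}
\]
\end{itemize}
The {\em defect} of a balanced triple is
\begin{equation}\label{defect}
\cD:=\int_{J_\bu\setminus J_\bu^\pi}(1-s)(\pi-\theta)\,d\cH^{m-1}\in[0,\infty].
\end{equation}
\end{definition}

\begin{theorem}\label{thm-struct}
Let $\bu\in BV(\Ome,S)$ and $\bbf\in L^2(\Ome,\R^n)$, and let $\cB$ be
measurable with $|\cB|\le1$ and $\cB^T\bu=0$. Suppose that a finite
nonnegative measure $V$ on $\overline\Ome\times\cK$ satisfies
\begin{align}
\int\varphi(x)\Div_\xi X(y)\,dV&=-\int_\Ome(\cB\nab\varphi+\varphi\bbf)\cdot X(\bu)\,dx,
\label{V1}\\
\int_\Ome\psi\,d|D(F\circ\bu)|&\le\int\psi(x)\,|DF(y)\xi|\,dV\label{V2}
\end{align}
for all $\varphi\in C^1(\overline\Ome)$, $X\in\cX$,
$0\le\psi\in C(\overline\Ome)$ and $F\in C^1(S,\R^l)$, $l\ge1$. Then
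$(\bu,\cB,\bbf)$ is balanced, and
\begin{equation}\label{mass}
E(\bu)+\cD\le V(\overline\Ome\times\cK).
\end{equation}
If $V$ is concentrated on $\{y\cdot\be\ge0\}$, then $s=1$ at
$\cH^{m-1}$-a.e.\ point of $J_\bu\setminus J_\bu^\pi$ where $\bu^-\cdot\be>0$.
\end{theorem}

\begin{proof}
Let $\mu$ and $\mu_X$ be the projections to $\overline\Ome$ of the measures
$y\,V$ and $(\Div_\xi X)\,V$.

\medskip
{\em Step 1: The equations and two bounds.}
By \eqref{fields}, the choices $X=X_b$ and $X=Qy$ in \eqref{V1} give
\eqref{eq}, with the right-hand integral over $\overline\Ome$, and
\eqref{wedge}. Put $\cA_j:=\cB^{(j)}\wedge\bu$. Then \eqref{wedge} reads
\begin{equation}\label{wedge2}
\int_\Ome\Bigl(\sum_j\cA_j\,\p_j\varphi+\varphi\,\bbf\wedge\bu\Bigr)dx=0 .
\end{equation}
We have $\cA_j\bu=\cB^{(j)}$ and $(\bbf\wedge\bu)\bu=P_\bu\bbf$. Let
$\bu_\rho$ be the mollified extension from the proof of Lemma~\ref{lem-rec}.
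Testing \eqref{wedge2} with the components of $\varphi\bu_\rho$, we obtain
\begin{equation}\label{pairing}
\int_{\overline\Ome}\varphi\,d\mu=-\lim_{\rho\to0}\int_\Ome\varphi\sum_j\cA_j\,\p_j\bu_\rho\,dx .
\end{equation}
The operator norm of $\cA_j$ is $|\cB^{(j)}|$, so
$|\sum_j\cA_j\zeta^{(j)}|\le|\zeta|$ for every $\zeta\in\R^{n\times m}$. Hence
$|\mu|\le|D\bu|$ in $\Ome$ and $|\mu|(\p\Ome)=0$. Now split $\nab\bu_\rho$
into the mollifications of $\nab\bu$ and of the singular part $D^s\bu$. Since
$-\sum_j\cA_j(\nab\bu)^{(j)}=(\cB\cdot\nab\bu)\bu$, we also get
\begin{equation}\label{acpart}
|\mu-(\cB\cdot\nab\bu)\,\bu\,dx|\le|D^s\bu| .
\end{equation}

For $X\in\cX$ let $\Phi(y):=X(y)\wedge y$, so that
$2\,a\cdot X(\bu)=(a\wedge\bu)\cdot\Phi(\bu)$ for all $a\in\R^n$. For
$\varphi\in C^1_c(\Ome)$, \eqref{V1} and \eqref{wedge2} give
\[
\int\varphi\,d\mu_X=\frac12\lim_{\rho\to0}\int_\Ome\varphi\sum_j
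\cA_j\cdot\p_j\bigl(\eta_\rho*\Phi(\bu)\bigr)dx .
\]
Consequently
\begin{equation}\label{muX}
|\mu_X|\le|D(\Phi\circ\bu)|\qquad\mbox{in }\Ome .
\end{equation}

\medskip
{\em Step 2: The diffuse part.}
The $\sigma$-finite measure $\sigma:=|\tD\bu|+\cH^{m-1}\res J_\bu$ has the
same null sets as $|D\bu|$. By disintegration \cite[Theorem 2.28]{AFP} and the
Radon--Nikod\'ym theorem,
\[
V=\sigma\otimes W_x+V',
\]
where the $W_x$ are finite nonnegative measures on $\cK$, and the projection
of $V'\ge0$ to $\overline\Ome$ is singular with respect to $\sigma$. The
densities of $\mu$ and $\mu_X$ with respect to $\sigma$ are $\int y\,dW_x$ and
$\delta W_x(X)$. When we compare densities below, the exceptional null sets
can be taken independent of $X$ and $F$, because the spaces $\cX$ and
$C^1(S,\R^l)$ are separable.

For $|\tD\bu|$-a.e.\ $x$, put $q:=\bu^*(x)$ and
$\zeta:=(d\tD\bu/d|\tD\bu|)(x)$. By \eqref{chain}, \eqref{muX} and \eqref{V2},
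\[
|\delta W_x(X)|\le|D\Phi(q)\zeta|,\qquad
|DF(q)\zeta|\le\int|DF(y)\xi|\,dW_x .
\]
The first inequality shows that Lemma~\ref{lem-point} applies. In the second
take $F(y)=(y-q)(1+|y-q|^2/\rho^2)^{-1/2}$. Its differential has operator norm
at most $1$, is the identity at $q$, and tends to $0$ elsewhere as $\rho\to0$.
Therefore
\[
1\le\overline{W_x}(\{q\})=q\cdot\int y\,dW_x=q\cdot\frac{d\mu}{d|D\bu|}(x).
\]
As $|\mu|\le|D\bu|$, it follows that $\mu=\widehat\bu|D\bu|$ off $J_\bu$.
Comparison with \eqref{acpart} gives $\cB\cdot\nab\bu=|\nab\bu|$ a.e.

\medskip
{\em Step 3: The jump part.}
A finite measure which is singular with respect to $\cH^{m-1}\res J_\bu$ has
zero $(m-1)$-dimensional density $\cH^{m-1}$-a.e.\ on $J_\bu$, and $J_\bu$ is
countably rectifiable. Thus, by \cite[Theorems 2.56 and 2.83]{AFP}, for
$\cH^{m-1}$-a.e.\ $x\in J_\bu$ we have, as $\rho\to0$,
\[
\rho^{1-m}\int_{B_\rho(x)}|\bbf|\,dx'\to0,\qquad
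\rho^{1-m}\int\varphi\Bigl(\frac{x'-x}\rho\Bigr)d\mu_X(x')\to
\delta W_x(X)\int_{\nu^\perp}\varphi\,d\cH^{m-1}
\]
for all $\varphi\in C^1_c(\R^m)$ and all $X$ in a countable dense subset of
$\cX$. Fix such a point. The maps $\bu(x+\rho\,\cdot)$ converge in
$L^1_{\rm loc}$ to $\bu^\pm(x)$ on the half-spaces
$\R^m_\pm:=\{\pm x'\cdot\nu>0\}$. Along a sequence, $\cB(x+\rho\,\cdot)$
converges weakly* to a field $\cB_0$ with $|\cB_0|\le1$ and
$\cB_0^T\bu^\pm(x)=0$ on $\R^m_\pm$. Choose $\varphi$ with
$\int_{\nu^\perp}\varphi\,d\cH^{m-1}=1$ and pass to the limit in the rescaled
identity \eqref{V1}. We obtain \eqref{J1} for $W=W_x$, first on the dense
subset and then on $\cX$, with
\[
q^\pm=\bu^\pm(x),\qquad
z^\pm=\mp\int_{\R^m_\pm}\cB_0\nab\varphi\,dx'\ \perp\ q^\pm .
\]
Since \eqref{J1} determines the tangent vectors $z^\pm$, they do not depend on
$\varphi$. Take for $\varphi$ the product of a fixed nonnegative function on
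$\nu^\perp$ and a function of $x'\cdot\nu$ which falls monotonically from $1$
to $0$ within distance $\kappa$ on each side. Then
$|z^\pm|\le\int_{\R^m_\pm}|\nab\varphi|\,dx'\le1+C\kappa$, and so
$|z^\pm|\le1$.

Finally, \eqref{V2} and \eqref{chain} give \eqref{J2}. Hence
Lemma~\ref{lem-jump} applies. It yields the last two cases of
Definition~\ref{def-bal}(iii) and the last assertion of the theorem.
Integrating the lower bounds for $\overline{W_x}(S)$ from Step~2 and
Lemma~\ref{lem-jump} with respect to $\sigma$ proves \eqref{mass}.
\end{proof}

\section{Passing to the limit in approximate flows}\label{sec-4}

We first state what is meant by a solution.

\begin{definition}\label{def-weak}
A pair $(\bu,\cB)$ is a global {\em weak solution} of
\eqref{flow}--\eqref{ic} if
\begin{itemize}
\item[(i)] $\bu\in H^1((0,T);L^2(\Ome,\R^n))$, $\bu(0)=\bu_0$, and
$\cB\in L^\infty(\Ome_T,\R^{n\times m})$;
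\item[(ii)] $\bu(t)\in BV(\Ome,S)$ for all $t\in[0,T]$, with
$\sup_t|D\bu(t)|(\Ome)<\infty$;
\item[(iii)] $(\bu(t),\cB(t),\bu_t(t)-\lam\bg)$ is balanced for a.e.\ $t$.
\end{itemize}
We write $\cD(t)$ for the defect of this triple. The solution is
{\em geodesic} if $\cD(t)=0$ for a.e.\ $t$.
\end{definition}

\begin{remark}\label{rem-def}
(a) For a geodesic solution without antipodal jumps, \eqref{eq} and
\eqref{wedge} state that, for a.e.\ $t$,
\[
\bu_t-\Div\cB-\lam P_\bu\bg=\widehat\bu\,|D\bu|,\qquad
(\bu_t-\lam\bg)\wedge\bu=\Div(\cB\wedge\bu),\qquad\cB\bn=0 .
\]
For $\lam=0$ this is the solution concept of \cite{GMM2}. At an antipodal jump
the shortest arc is not unique, and Definition~\ref{def-bal}(iii) requires
$d\mu/d|D\bu|$ to lie in the convex hull of the possible midpoints.

(b) By \eqref{pairing}, $\mu$ is the pairing denoted
$(\cB\wedge\bu)\wedge D\bu$ in \cite{BFP}. Every weak solution in our sense is
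therefore a weak solution in the sense of \cite[\S6.2]{BFP}.

(c) We have
$\theta+(1-s)(\pi-\theta)=\frac{1+s}2\,\theta+\frac{1-s}2\,(2\pi-\theta)$. So
$\cD$ is the extra length incurred if a proportion $(1-s)/2$ of each jump
follows the long arc of the great circle. Since
$|\bu^*||\bu^+-\bu^-|=\sin\theta\le\pi-\theta$, the measure
$|\bu^*|\mu-\bu^*|D\bu|$ has total variation at most $\cD$.
\end{remark}

We consider sequences $\bu_k\in L^1((0,T);W^{1,1}(\Ome,\R^n))$ with
$|\bu_k|=1$, and $\cB_k,\bbf_k\in L^2(\Ome_T)$, under the following
assumptions.
\begin{itemize}
\item[(A1)] $\cB_k=a_k\nab\bu_k$ with scalar functions $a_k\ge0$, and
$\cB_k\cdot\nab\bu_k\ge|\nab\bu_k|-\eps_k$ with constants $0\le\eps_k\to0$.
\item[(A2)] $M_k(t):=\int_\Ome\cB_k\cdot\nab\bu_k\,dx$ converges weakly* in
$L^\infty(0,T)$ to a function $M$.
\item[(A3)] For a.e.\ $t$, and all $\varphi\in C^1(\overline\Ome)$ and $X\in\cX$,
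\[
\int_\Ome\bigl\{\cB_k\cdot\nab(\varphi X(\bu_k))+\varphi\,\bbf_k\cdot X(\bu_k)\bigr\}dx=0 .
\]
\item[(A4)] $\bu_k(t)\to\bu(t)$ in $L^2(\Ome)$ for a.e.\ $t$, where
$\bu\in H^1((0,T);L^2(\Ome,\R^n))$ and $\bu(0)=\bu_0$. Moreover,
$\bbf_k\rightharpoonup\bbf:=\bu_t-\lam\bg$ and $\cB_k\rightharpoonup\cB$ in
$L^2(\Ome_T)$, with $|\cB|\le1$.
\end{itemize}

\begin{theorem}\label{thm-limit}
Under {\rm(A1)--(A4)}, $(\bu,\cB)$ is a weak solution of
\eqref{flow}--\eqref{ic}, and
\begin{equation}\label{EM}
E(\bu(t))+\cD(t)\le M(t)\qquad\mbox{for a.e. }t .
\end{equation}
Suppose in addition that \eqref{hemi} holds and that $\bu_k\cdot\be\ge0$ for
all $k$. Then the solution is geodesic, $\bu(t)\cdot\be>0$ a.e.\ in $\Ome$ for
every $t$, and $\cH^{m-1}(J^\pi_{\bu(t)})=0$ for a.e.\ $t$.
\end{theorem}

\begin{proof}
By (A1), (A2), lower semicontinuity and the continuity of $\bu$ in time,
Definition~\ref{def-weak}(ii) holds. The identity $\cB_k^T\bu_k=0$ passes to
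the limit, since $\bu_k\to\bu$ in $L^2(\Ome_T)$.

\medskip
{\em Step 1: Reduction to a fixed time.}
By Mazur's lemma, there are finite convex combinations
$\sum_{k\ge i}c_{ik}(\cB_k,\bbf_k,M_k)$ which converge strongly in $L^2$ to
$(\cB,\bbf,M)$ as $i\to\infty$. After passing to a subsequence, they converge
in $L^2(\Ome)\times L^2(\Ome)\times\R$ for a.e.\ $t$. By Fatou's lemma,
\[
\Lambda_i(t):=\sum_{k\ge i}c_{ik}\bigl(\|\cB_k(t)\|+\|\bbf_k(t)\|\bigr)
\]
has a finite lower limit for a.e.\ $t$. Fix a time with these properties, at
which (A1), (A3) and the convergence $\bu_k(t)\to\bu(t)$ also hold, and omit
it from the notation.

Let $V_k$ be the image of the measure $\cB_k\cdot\nab\bu_k\,dx$ under the map
$x\mapsto(x,\bu_k,\nab\bu_k/|\nab\bu_k|)$. Its mass is $M_k$. Along a
subsequence, which may depend on $t$, $\Lambda_i$ is bounded and
$\sum_kc_{ik}V_k$ converges weakly* to a measure $V$ of mass $M$ on the compact
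set $\overline\Ome\times\cK$. Since $\cB_k=a_k\nab\bu_k$, (A3) reads
\[
\int\varphi\Div_\xi X\,dV_k=-\int_\Ome(\cB_k\nab\varphi+\varphi\bbf_k)\cdot X(\bu_k)\,dx .
\]
Form the convex combinations of these identities. Replacing $X(\bu_k)$ by
$X(\bu)$ causes an error of at most
$C\Lambda_i\sup_{k\ge i}\|\bu_k-\bu\|$, which tends to $0$. Hence \eqref{V1}
holds. By lower semicontinuity and (A1),
\[
\int_\Ome\psi\,d|D(F\circ\bu)|\le\liminf_k\int_\Ome\psi\,|\nab(F\circ\bu_k)|\,dx
\le\liminf_k\int\psi\,|DF(y)\xi|\,dV_k\le\int\psi\,|DF(y)\xi|\,dV,
\]
which is \eqref{V2}. Theorem~\ref{thm-struct} now shows that $(\bu,\cB)$ is a
weak solution and that \eqref{EM} holds.

\medskip
{\em Step 2: An estimate near the equator.}
Assume the additional hypotheses. Then $V$ is concentrated on
$\{y\cdot\be\ge0\}$, and $w:=\bu\cdot\be\ge0$. Let
\[
G(r):=(1-r)_+^3,\qquad H(r):=(1-r)_+^3(1+3r).
\]
On $[0,\infty)$ we have $0\le H\le4G$ and $(H')^2\le-4rG'G''$. On $[0,1]$ the
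latter reads $144r^2(1-r)^4\le72r(1-r)^3$. For $\kappa>0$ put
$r=y\cdot\be/\kappa$, $F(y)=H(r)$ and $X(y)=\kappa^{-1}G'(r)P_y\be$. Where
$r\ge0$, the arithmetic-geometric mean inequality gives
\[
\Div_\xi X=\kappa^{-2}G''(r)|\xi^T\be|^2-rG'(r)
\ge\kappa^{-1}|H'(r)|\,|\xi^T\be|=|DF(y)\xi| .
\]
Apply \eqref{V1} and \eqref{V2} with $\varphi=\psi=1$. For a.e.\ $t$ we get
\begin{align*}
|D(H(w/\kappa))|(\Ome)&\le-\int_\Ome(\bu_t-\lam\bg)\cdot X(\bu)\,dx\\
&=-\frac d{dt}\int_\Ome G(w/\kappa)\,dx
+\frac\lam\kappa\int_\Ome G'(w/\kappa)\bigl(\bg\cdot\be-(\bg\cdot\bu)w\bigr)dx .
\end{align*}
Here $G'\le0$ and $\bg\cdot\be\ge0$. For $r\ge0$, the function $r|G'(r)|$ is
bounded by the indicator of $(0,1)$. Integrating in time, we find for every $t$
\begin{multline}\label{equator}
\int_\Ome G(w(t)/\kappa)\,dx+\int_0^t|D(H(w/\kappa))|(\Ome)\,dt'\\
\le\bigl|\{x\in\Ome:\bu_0\cdot\be<\kappa\}\bigr|
+\lam\bigl|\{(x,t')\in\Ome_T:0<w<\kappa\}\bigr| .
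\end{multline}

\medskip
{\em Step 3: Conclusion in the hemisphere.}
By \eqref{hemi}, the right-hand side of \eqref{equator} tends to $0$ as
$\kappa\to0$. Since $G(0)=1$, it follows that $w(t)>0$ a.e.\ for every $t$.
It also follows that, along a sequence $\kappa_i\to0$,
$H(w(t)/\kappa_i)\to0$ in the norm of $BV(\Ome)$ for a.e.\ $t$. Fix such a
time. By continuity of the trace operator \cite[Theorem 3.87]{AFP}, the
one-sided traces of these functions on any $C^1$ hypersurface in $\Ome$ tend
to $0$ in $L^1_{\rm loc}$. Countably many such hypersurfaces cover
$J_{\bu(t)}$ up to an $\cH^{m-1}$-null set. On $J_{\bu(t)}$ the traces are
$H(\bu^\pm\cdot\be/\kappa_i)$, and they equal $1$ wherever
$\bu^\pm\cdot\be=0$. Hence $\bu^\pm\cdot\be>0$ $\cH^{m-1}$-a.e.\ on
$J_{\bu(t)}$. At such points $\theta<\pi$, and $s=1$ by
Theorem~\ref{thm-struct}.
\end{proof}

\section{Existence of global weak solutions}\label{sec-5}

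We can now prove the main theorem of the paper.

\begin{theorem}\label{thm-main}
Let $\Ome\subset\R^m$ be a bounded Lipschitz domain, $m\ge1$, $n\ge2$, $T>0$,
$\lam\ge0$, $|\bg|\le1$ and $\bu_0\in BV(\Ome,S^{n-1})$.
\begin{itemize}
\item[{\rm(a)}] For every $\omega>0$, problem \eqref{flow}--\eqref{ic} has a
global weak solution such that, for a.e.\ $t\in(0,T)$, $\cD(t)\le\omega$ and
\begin{equation}\label{EI}
I(\bu(t))+\cD(t)+\int_0^t\|\bu_t\|^2\,dt'\le I(\bu_0).
\end{equation}
\item[{\rm(b)}] If \eqref{hemi} holds, there is a global geodesic solution
satisfying \eqref{EI}. It takes values in the open hemisphere
$\{y\cdot\be>0\}$, and for a.e.\ $t$
\[
\bu_t-\Div\cB-\lam P_\bu\bg=\widehat\bu\,|D\bu|\qquad\mbox{as measures in }\Ome .
\]
\end{itemize}
\end{theorem}

\begin{proof}
{\em Step 1: A discrete $p$-harmonic flow.}
Let $I_p(\bv):=\frac1p\int_\Ome|\nab\bv|^p\,dx+\frac\lam2\|\bv-\bg\|^2$. By
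Lemma~\ref{lem-rec} there are $\bu_{0,k}\in W^{1,3/2}(\Ome,S)$ and exponents
$p_k\in(1,\frac32]$, $p_k\to1$, with
\[
\bu_{0,k}\to\bu_0\ \mbox{ in }L^2,\qquad
\limsup_k\,p_kI_{p_k}(\bu_{0,k})\le I(\bu_0).
\]
Fix $k$, and write $p=p_k$ and $\bu^0=\bu_{0,k}$. For $j\ge1$ let $\bu^j$
minimize
\begin{equation}\label{scheme}
I_p(\bv)+\frac kp\,\|\bv-\bu^{j-1}\|^p\qquad\mbox{over }\bv\in W^{1,p}(\Ome,S).
\end{equation}
A minimizer exists by the direct method. The $L^2$ distance is raised to the
power $p$ because the usual power $2$ would lose a factor $\frac12$ in the
dissipation term of \eqref{EI}. Set
\[
d_j:=\|\bu^j-\bu^{j-1}\|,\qquad\tau_j:=d_j^{\,2-p}/k,\qquad
\bv^j:=(\bu^j-\bu^{j-1})/\tau_j ,
\]
with $\bv^j:=0$ if $d_j=0$. Then $\|\bv^j\|=kd_j^{\,p-1}$ and
$\tau_j\|\bv^j\|^2=kd_j^{\,p}$. Differentiating \eqref{scheme} along
$(\bu^j+r\varphi X(\bu^j))/|\bu^j+r\varphi X(\bu^j)|$ at $r=0$ gives
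\begin{equation}\label{EL}
\int_\Ome\bigl\{|\nab\bu^j|^{p-2}\nab\bu^j\cdot\nab(\varphi X(\bu^j))
+\varphi\,(\bv^j-\lam\bg)\cdot X(\bu^j)\bigr\}dx=0 .
\end{equation}
Thus $\bu^j$ is an implicit Euler step of length $\tau_j$. Comparing $\bu^j$
with $\bu^{j-1}$ in \eqref{scheme} and summing, we get
\begin{equation}\label{DE}
pI_p(\bu^j)+\sum_{i=1}^j\tau_i\|\bv^i\|^2\le pI_p(\bu^0)\le C,
\end{equation}
with $C$ independent of $j$ and $k$. In particular $d_j\to0$ as $j\to\infty$,
so there is $L\ge1$ with $\|\bv^L\|\le1/k$.

Let $t_j:=\tau_1+\dots+\tau_j$ and $t_0:=0$. Define
$(\bu_k,\bbf_k):=(\bu^j,\bv^j-\lam\bg)$ on $(t_{j-1},t_j]$ for $j\le L$, and
$(\bu_k,\bbf_k):=(\bu^L,\bv^L-\lam\bg)$ for $t>t_L$. Put
$\cB_k:=|\nab\bu_k|^{p-2}\nab\bu_k$. Let $\overline\bu_k$ be the piecewise
affine interpolant of $\bu^0,\dots,\bu^L$ at the times $t_j$, continued as a
constant after $t_L$. Since $d_j\le2|\Ome|^{1/2}$, we have $\tau_j\le C/k$, and
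then $d_j^2=\tau_j\cdot\tau_j\|\bv^j\|^2\le C/k$. Therefore
\begin{equation}\label{close}
\|\bu_k(t)-\overline\bu_k(t)\|^2\le C/k,\qquad
\|\bbf_k(t)-(\p_t\overline\bu_k(t)-\lam\bg)\|\le1/k
\end{equation}
for a.e.\ $t$. With $M_k(t)=\int_\Ome|\nab\bu_k(t)|^p\,dx$, \eqref{DE} gives
\begin{equation}\label{DE2}
M_k(t)+\frac\lam2\|\bu_k(t)-\bg\|^2+\int_0^t\|\p_t\overline\bu_k\|^2\,dt'
\le p_kI_{p_k}(\bu_{0,k}).
\end{equation}

\medskip
{\em Step 2: Passing to the limit.}
The maps $\overline\bu_k$ are bounded in $H^1((0,T);L^2)$ and in
$L^\infty((0,T);W^{1,1}\cap L^\infty)$. By the Arzel\`a--Ascoli theorem, a
subsequence converges to a map $\bu$ in $C([0,T];L^2)$ and weakly in
$H^1((0,T);L^2)$. We may assume that $M_k$ converges weakly* to some $M$, which
is (A2). With $p_k'=p_k/(p_k-1)\ge3$ we have
$\int_\Ome|\cB_k|^{p_k'}dx=M_k\le C$, so we may assume that
$\cB_k\rightharpoonup\cB$ in $L^2(\Ome_T)$. Since $p_k'\to\infty$, H\"older's
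inequality gives $\|\cB\|_{L^r(\Ome_T)}\le|\Ome_T|^{1/r}$ for all $r<\infty$.
Hence $|\cB|\le1$, and (A4) follows from \eqref{close}. Young's inequality
gives (A1) with $\eps_k=p_k-1$, and \eqref{EL} is (A3).

By Theorem~\ref{thm-limit}, $(\bu,\cB)$ is a weak solution. By \eqref{DE2},
weak lower semicontinuity and Fatou's lemma,
\[
M(t)\le\limsup_kM_k(t)\le I(\bu_0)-\frac\lam2\|\bu(t)-\bg\|^2-\int_0^t\|\bu_t\|^2dt'
\qquad\mbox{for a.e. }t .
\]
Together with \eqref{EM} this proves \eqref{EI}.

\medskip
{\em Step 3: Proof of} (b).
Under \eqref{hemi} we choose $\bu_{0,k}\cdot\be\ge0$. The map $R$ of
\eqref{fold} is $1$-Lipschitz and fixes the half-space $\{y\cdot\be\ge0\}$.
So if $\bu^{j-1}\cdot\be\ge0$, replacing $\bv$ by $R\circ\bv$ increases no term
in \eqref{scheme}. All minimizers can thus be chosen with
$\bu^j\cdot\be\ge0$, and the second part of Theorem~\ref{thm-limit} gives (b).

\medskip
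{\em Step 4: Proof of} (a).
For the solution of Step~2, define on $[0,T]$
\[
\Gamma(t):=I(\bu_0)-I(\bu(t))-\int_0^t\|\bu_t\|^2\,dt' .
\]
This function is upper semicontinuous, $\Gamma(0)=0$, and $\cD\le\Gamma$ a.e.\
by \eqref{EI}. If $\Gamma<\omega$ on $[0,T)$, we are done. Otherwise the closed
set $\{\Gamma\ge\omega\}$ has a least element $T_1\in(0,T)$. Then
$\cD\le\omega$ a.e.\ on $(0,T_1)$, and
\[
I(\bu(T_1))+\int_0^{T_1}\|\bu_t\|^2\,dt'\le I(\bu_0)-\omega .
\]
We keep the solution on $[0,T_1]$ and continue it by the solution which
Steps~1 and~2 provide for the datum $\bu(T_1)\in BV(\Ome,S)$. The result is a
weak solution satisfying \eqref{EI}. We repeat the argument for the new piece.
Each restart lowers $I\ge0$ by at least $\omega$, so the procedure ends after
at most $I(\bu_0)/\omega$ restarts.
\end{proof}

The term $\cD$ in \eqref{EI} excludes the spurious stationary solutions
mentioned in the introduction, because \eqref{EI} forces $\cD=0$ when $\bu$ is
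constant in time. In the same way it yields the exact Euler--Lagrange system
of the denoising model on the whole sphere.

\begin{corollary}\label{cor-min}
Let $\bu_0$ be a local minimizer of $I$ on $BV(\Ome,S)$ for the $L^2$
distance. Then there is a field $\cB$ such that $(\bu_0,\cB,-\lam\bg)$ is
balanced and has defect zero.
\end{corollary}

\begin{proof}
Let $(\bu,\cB)$ be given by Theorem~\ref{thm-main}(a). For small $t$ we have
$I(\bu(t))\ge I(\bu_0)$. By \eqref{EI}, $\bu_t=0$ and $\cD=0$ for a.e.\ small
$t$. Take $\cB(t)$ at such a time.
\end{proof}

\section{The regularized flow and its finite element approximations}\label{sec-6}

\subsection{Convergence analysis}\label{sec-6.1}

In this section, as in \cite{BFP}, $\bu_0\in H^1(\Ome,S)$ and $\lam>0$. Fix
$\alpha>0$. For $\eps\in(0,1)$ let
$|\xi|_\eps:=(|\xi|^2+\eps^2)^{1/2}$ and
\[
E^\eps(\bv):=\int_\Ome\Bigl\{\frac{\eps^\alpha}2|\nab\bv|^2+|\nab\bv|_\eps\Bigr\}dx,
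\qquad\cB^\eps(\bv):=\bigl(\eps^\alpha+|\nab\bv|_\eps^{-1}\bigr)\nab\bv .
\]
We use the following results from \cite[\S3 and Theorem 4.1]{BFP}, which are
independent of \cite[\S6]{BFP}. For $\delta>0$ the penalized problem
\begin{equation}\label{GL}
\bv_t-\Div\cB^\eps(\bv)+\frac1\delta(|\bv|^2-1)\bv+\lam(\bv-\bg)=0,\qquad
\cB^\eps(\bv)\bn=0,\qquad\bv(0)=\bu_0
\end{equation}
has a unique weak solution
$\bu^{\eps,\delta}\in L^\infty((0,T);H^1)\cap H^1((0,T);L^2)$, and
$|\bu^{\eps,\delta}|\le1$. Along a sequence $\delta\to0$ these solutions
converge in $L^2(\Ome_T)$ to a map $\bu^\eps$ of the same class, with
$|\bu^\eps|=1$ and $\bu^\eps(0)=\bu_0$. This map is a weak solution of
\begin{equation}\label{reg}
\bu^\eps_t-\Div\cB^\eps(\bu^\eps)-\lam P_{\bu^\eps}\bg
=\bigl(\cB^\eps(\bu^\eps)\cdot\nab\bu^\eps\bigr)\bu^\eps,
\qquad\cB^\eps(\bu^\eps)\bn=0,
\end{equation}
and for a.e.\ $t$ it satisfies
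\begin{equation}\label{regEI}
E^\eps(\bu^\eps(t))+\frac\lam2\|\bu^\eps(t)-\bg\|^2+\int_0^t\|\bu^\eps_t\|^2dt'
\le E^\eps(\bu_0)+\frac\lam2\|\bu_0-\bg\|^2 .
\end{equation}

\begin{theorem}\label{thm-reg}
Every sequence $\eps\to0$ has a subsequence along which $\bu^\eps\to\bu$ in
$C([0,T];L^2)$ and $\cB^\eps(\bu^\eps)\rightharpoonup\cB$ in $L^2(\Ome_T)$.
Every such limit is a weak solution of \eqref{flow}--\eqref{ic}, and it
satisfies \eqref{EI} with $\frac12\cD$ in place of $\cD$. Under \eqref{hemi} it
has all the properties in Theorem~{\rm\ref{thm-main}(b)}.
\end{theorem}

\begin{proof}
Compactness follows from \eqref{regEI}, as in Step~2 of the proof of
Theorem~\ref{thm-main}. Since $\eps^\alpha\nab\bu^\eps\to0$ in $L^2(\Ome_T)$,
we have $|\cB|\le1$. We take $\bbf^\eps=\bu^\eps_t-\lam\bg$, so that (A4)
holds. The inequality $|\xi|^2/|\xi|_\eps\ge|\xi|-\eps$ gives (A1). For a.e.\
$t$, the weak form of \eqref{reg} extends by density to test functions in
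$H^1\cap L^\infty$, and the choice $\varphi X(\bu^\eps)$ gives (A3). Finally,
\[
\int_\Ome\cB^\eps(\bu^\eps)\cdot\nab\bu^\eps\,dx\le2E^\eps(\bu^\eps)-E(\bu^\eps),
\]
which gives (A2) along a subsequence. By \eqref{regEI} and the lower
semicontinuity of $E$, it also gives
\[
M(t)\le2\Bigl(I(\bu_0)-\frac\lam2\|\bu(t)-\bg\|^2-\int_0^t\|\bu_t\|^2dt'\Bigr)-E(\bu(t)).
\]
Theorem~\ref{thm-limit} now proves the assertions for general data.

Suppose that $\bu_0\cdot\be\ge0$ and $\bg\cdot\be\ge0$, and let
$w_-:=\min\{\bu^{\eps,\delta}\cdot\be,0\}$. Testing \eqref{GL} with $w_-\be$
gives $\frac12\frac d{dt}\|w_-\|^2\le\delta^{-1}\|w_-\|^2$. Hence $w_-=0$, and
\begin{equation}\label{positive}
\bu^\eps\cdot\be\ge0 .
\end{equation}
Under \eqref{hemi}, the second part of Theorem~\ref{thm-limit} therefore
applies.
\end{proof}

Let $\Ome$ be a polytope, and let $\mathbf U^{\eps,\delta,h,\tau}$ be the fully
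discrete finite element solution of \eqref{GL} defined in \cite[\S7]{BFP},
with mesh size $h$, time step $\tau$, and starting values converging to
$\bu_0$ in $H^1$. By \cite[Theorem 7.2]{BFP},
$\mathbf U^{\eps,\delta,h,\tau}\to\bu^{\eps,\delta}$ in $L^2(\Ome_T)$ as
$h,\tau\to0$. Combining this with Theorem~\ref{thm-reg} gives the following.

\begin{corollary}\label{cor-fem}
Along suitable sequences of $\eps$ and $\delta$,
\[
\lim_{\eps\to0}\,\lim_{\delta\to0}\,\lim_{h,\tau\to0}\,
\|\mathbf U^{\eps,\delta,h,\tau}-\bu\|_{L^2(\Ome_T)}=0,
\]
where $\bu$ is a weak solution in the sense of Definition~{\rm\ref{def-weak}}.
It is geodesic if \eqref{hemi} holds.
\end{corollary}

\subsection{Optimality of the hemisphere condition}\label{sec-6.2}

Let $\be_1,\dots,\be_n$ be the standard basis of $\R^n$, and let
$\bc(\phi):=\cos\phi\,\be_1+\sin\phi\,\be_2$. Fix $\gamma\in(\pi/2,\pi)$ and
$\lam>\max\{1/\sin\gamma,\,1/|\cos\gamma|\}$, and take
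\begin{equation}\label{exdata}
\Ome=(-1,1),\qquad\bu_0\equiv\be_1,\qquad\bg(x)=\bc(\gamma\sgn x).
\end{equation}
These data lie in the closed cap of radius $\gamma$ about $\be_1$. If $n\ge3$,
they also lie in the closed hemisphere $\{y\cdot\be_3\ge0\}$. Let $\beta$ solve
\[
\beta'=\lam\sin(\gamma-\beta)-1,\qquad\beta(0)=0 .
\]
The right-hand side is positive for $\beta\in[0,\pi/2]$ and negative at
$\beta=\gamma$. So $\beta$ increases, passes $\pi/2$ at a finite time $t_*$,
and stays below $\gamma$.

\begin{theorem}\label{thm-sharp}
For the data \eqref{exdata} and $T>t_*$, the maps $\bu^\eps$ converge to
$\bu(x,t)=\bc(\beta(t)\sgn x)$. For every field $\cB$ such that $(\bu,\cB)$ is
a weak solution, $s=-1$ at the jump for a.e.\ $t>t_*$. In particular, the
limit is not a geodesic solution.
\end{theorem}

\begin{proof}
{\em Step 1: Convergence.}
By \eqref{positive} with $\be=\pm\be_i$, $i\ge3$, the map $\bu^\eps$ takes
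values in the circle $\bc(\R)$. As $m=1$, it is continuous on
$\overline{\Ome_T}$. Hence $\bu^\eps=\bc(\phi^\eps)$ with
$\phi^\eps\in L^\infty((0,T);H^1)\cap H^1((0,T);L^2)$ and $\phi^\eps(0)=0$.
Put $K(x,\phi):=\lam\sin(\gamma\sgn x-\phi)$. Testing \eqref{reg} with
$(\phi^\eps-\psi)\,\bc'(\phi^\eps)$ and using the convexity of $E^\eps$, we get
for a.e.\ $t$
\[
\int_\Ome\bigl(\phi^\eps_t-K(x,\phi^\eps)\bigr)(\phi^\eps-\psi)\,dx
\le E^\eps(\psi)-\int_\Ome|\phi^\eps_x|\,dx\qquad\forall\psi\in H^1(\Ome).
\]
Let $\phi:=\beta\sgn x$ and $z:=1-|x|$. Then $\phi_t-K(x,\phi)=z_x$, and so
\[
\int_\Ome\bigl(\phi_t-K(x,\phi)\bigr)(\phi^\eps-\phi)\,dx
=2\beta-\int_\Ome z\phi^\eps_x\,dx\ge2\beta-\int_\Ome|\phi^\eps_x|\,dx .
\]
Choose $\psi=\beta\max\{-1,\min\{x/\rho,1\}\}$ with $\rho=\eps^{\alpha/2}$.
Then $E^\eps(\psi)\le2\beta+2\eps+\pi^2\rho$ and
$\|\psi-\phi\|\le C\sqrt\rho$. Subtracting the two inequalities gives
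\[
\frac12\frac d{dt}\|\phi^\eps-\phi\|^2\le\lam\|\phi^\eps-\phi\|^2
+2\eps+C\sqrt\rho\,(1+\|\phi^\eps_t\|).
\]
By \eqref{regEI} and Gronwall's lemma, $\phi^\eps\to\phi$ in $C([0,T];L^2)$.

\medskip
{\em Step 2: Computation of $s$.}
We have $P_\bu(\bu_t-\lam\bg)=z_x\,\bc'(\phi)$ and
$\bc'\wedge\bc=\be_2\wedge\be_1$. Since $z(\pm1)=0$, \eqref{wedge} forces
$\cB\wedge\bu=z\,\be_2\wedge\be_1$, that is, $\cB=z\,\bc'(\phi)$. Let
$\delta_0$ be the Dirac mass at $x=0$. By \eqref{eq},
\[
\mu=\bigl(\bc'(-\beta)-\bc'(\beta)\bigr)\delta_0=2\sin\beta\,\be_1\,\delta_0
=\be_1\,|D\bu| .
\]
For $t>t_*$ we have $\bu^*(0)=\cos\beta\,\be_1$ with $\cos\beta<0$. Thus
$\widehat\bu(0)=-\be_1$ and $s=-1$.
\end{proof}

\begin{remark}\label{rem-last}
(a) For $t>t_*$ we have $\theta=2\pi-2\beta$ and $\cD=2(\pi-\theta)$. Hence
$E(\bu)+\cD=2\beta$ at all times, and the equation for $\beta$ shows that
\eqref{EI} holds with equality. In this example the defect \eqref{defect}
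accounts exactly for the energy which $I$ does not see.

(b) In Theorem~\ref{thm-reg}, \eqref{EM} gives $M(t)>|D\bu(t)|(\Ome)$ whenever
$\cH^{m-1}(J_{\bu(t)})>0$. The same holds on every open subset which meets the
jump set in positive measure, by the lower semicontinuity of $E$. The example
shows that jumps do form from $H^1$ data. So the limit of the energy densities
cannot be identified with $|D\bu|$, as is done in \cite[\S6.2]{BFP}.
Theorem~\ref{thm-reg} establishes the existence statement of that section
without this identification.

(c) Theorem~\ref{thm-sharp} concerns the limits of the approximations of
\cite{BFP}. It does not assert that the data \eqref{exdata} admit no other,
geodesic, solution.
\end{remark}

\end{document}
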